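\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Margulis' inequality by counting]{Margulis' inequality for
horospherical translates by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Margulis inequality for expanding
translates of horospherical orbits in the space of unimodular lattices.
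The Margulis function is the number of lattice points in a ball, and its
average is estimated one vector at a time. The proof uses no exterior
powers, no sub-level estimates for polynomials and no inequalities between
covolumes of sublattices. It gives the best possible contraction exponent
for this function, with an additive constant independent of the translate.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=SL_n(\R)$ with $n\ge 2$, and let $X=G/SL_n(\Z)$ be the space of
lattices of covolume one in $\R^n$. A probability measure $\mu$ on $G$
acts on functions on $X$ by
\[
  A_\mu f(x)=\int_G f(gx)\,d\mu(g).
\]

\begin{defn}
The operator $A_\mu$ satisfies a \emph{Margulis inequality} if
\[
  A_\mu f(x)\le \alpha f(x)+\beta\qquad\text{for all }x\in X,
\]
where $0\le\alpha<1$ and $\beta\in\R$ are constants and $f:X\to\R$ is
\emph{proper}, that is, $f(x)\to\infty$ as $x\to\infty$ in $X$. Such an
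$f$ is a \emph{Margulis function} for $A_\mu$.
\end{defn}

Inequalities of this kind go back to Eskin--Margulis--Mozes~\cite{EMM}.
They were developed for random walks by Eskin--Margulis~\cite{EM} and
Benoist--Quint~\cite{BQ}. Here $\mu$ will be a translated piece of a
horospherical subgroup.

\begin{defn}
Let $\{a_t\}\le G$ be a non-trivial one-parameter subgroup, diagonalizable
over $\R$. Its \emph{horospherical subgroup} is
\[
  H=\{g\in G\mid a_tga_{-t}\to e\text{ as }t\to-\infty\}.
\]
\end{defn}

Let $B_1^H$ be the unit ball of $H$; any bounded Borel set of positive
Haar measure will serve equally well. Let $m$ be the Haar measure on $H$
with $m(B_1^H)=1$, and put
\[
  A_Rf(x)=\int_{B_1^H}f(a_{\log R}\,h\,x)\,dm(h).
\]
We give a new proof of the main theorem of Katz~\cite[Theorem~1.4]{Katz}.
That theorem makes one assertion about large $R$ and one about all $R>1$,
and we prove both.

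\begin{thm}\label{thm:main}
Let $\{a_t\}$ and $H$ be as above.
\begin{enumerate}
\item There are a continuous proper function $f:X\to[1,\infty)$ and
constants $C,\kappa>0$ such that
\[
  A_Rf(x)\le C(1+\log R)R^{-\kappa}f(x)+C
\]
for all $R\ge1$ and $x\in X$. In particular, the same $f$ is a Margulis
function for $A_R$ for all sufficiently large $R$.
\item For every $R>1$, the operator $A_R$ has a continuous Margulis
function.
\end{enumerate}
\end{thm}

The closest predecessors of~\cite{Katz} are the contraction inequalities
of Kadyrov--Kleinbock--Lindenstrauss--Margulis~\cite{KKLM}, for flows with
two eigenvalues, and of Shi~\cite{Shi} and Guan--Shi~\cite[\S\S3--4]{GS},
on more general homogeneous spaces. On $X$, all these proofs follow the
two-step plan of~\cite{EMM}. First, a negative power of the norm is shown
to contract on average in each exterior power of $\R^n$. For a general
flow this is done with highest weights and a Remez-type inequality.
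Second, the functions $\alpha_i(x)$, the reciprocals of the least
covolumes of rank $i$ subgroups of $x$, are combined with suitably chosen
weights. This step rests on an inequality between the covolumes of two
subgroups, their sum and their intersection.

The proof below needs neither step. Our function counts the lattice points
in a fixed ball, so its average is a sum over the vectors of the lattice.
Each term is the measure of a set cut out by linear inequalities, which
Fubini's theorem bounds, and the number of terms of a given size is bounded
by packing and covering. The only result we quote is Mahler's compactness
criterion.

The ingredients themselves are classical. The counting function is a Siegel
transform, and it is known to be comparable to $\max_i\alpha_i$;
see~\cite{Schmidt}. In~\cite{EMM} the $\alpha_i$ are introduced in order to
control Siegel transforms. Averages of Siegel transforms over translates of
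a particular closed horospherical orbit are estimated vector by vector by
Bj\"orklund--Gorodnik~\cite[\S4]{BG}. The observation made here is that such
a computation can be done for an arbitrary lattice $x$, and that its
dependence on $x$ is bounded by a small multiple of the counting function
itself.

Like the statement of~\cite[Theorem~1.4]{Katz}, our argument concerns the
space of lattices. We do not treat other quotients $G/\Gamma$, or the
applications to equidistribution given in~\cite{Katz}.

\section{Preliminaries}

Conjugating $a_t$, $H$ and $B_1^H$ by an element of $G$ only translates the
functions in Theorem~\ref{thm:main}. We may therefore assume that
\[
  a_{\log R}=\diag(R^{w_1},\dots,R^{w_n}),\qquad
  w_1\ge\dots\ge w_n,\qquad \sum_i w_i=0.
\]
Since the flow is non-trivial,
\[
  \kappa:=\min(w_1,-w_n)>0.
\]
The group $H$ consists of the matrices whose entries $h_{ij}$ with
$w_i>w_j$ are arbitrary and whose other entries are those of the identity
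matrix. In these free entries, left and right translations are affine maps
with unipotent linear part. Hence $m$ is a multiple of Lebesgue measure and
is invariant on both sides.

We write $\norm{\cdot}$ for the Euclidean norm and for the associated
operator norm.

\begin{defn}
For $x\in X$ and $r>0$, let
\[
  N_x(r)=\#\{v\in x\mid\norm v\le r\},\qquad
  u(x)=\sum_{v\in x}\max(0,\,2-\norm v).
\]
\end{defn}

The sum is locally finite, so $u$ is continuous; this is the only reason
for preferring it to a sharp count. Clearly
\begin{equation}\label{eq:sandwich}
  1\le N_x(1)\le u(x)\le 2N_x(2).
\end{equation}
Let $K_\varepsilon\subset X$ be the set of lattices with no non-zero vector
shorter than $\varepsilon$. Mahler's criterion~\cite{Mahler} states that
$K_\varepsilon$ is compact for every $\varepsilon>0$. Counting the multiples
of a short vector gives
\begin{equation}\label{eq:proper}
  u(x)\ge N_x(1)\ge1/\varepsilon\qquad\text{for }x\notin K_\varepsilon,
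\end{equation}
so $u$ is proper. Both parts of the theorem will follow from one estimate.

\begin{lem}[Main Lemma]\label{lem:main}
For every bounded Borel set $\Omega\subset H$ there is $C>0$ such that, for
all $R\ge1$ and $x\in X$,
\[
  \int_\Omega u(a_{\log R}\,h\,x)\,dm(h)
  \le C(1+\log R)R^{-\kappa}u(x)+C.
\]
\end{lem}

\section{Proof of Lemma~\ref{lem:main}}

In this section the constants, including those implied by $\ll$ and
$O(\cdot)$, depend only on $n$, the $w_i$, $m$ and $\Omega$. For $v\in\R^n$
put
\[
  p(v)=m\{h\in\Omega\mid\norm{a_{\log R}\,h\,v}\le2\}.
\]
By~\eqref{eq:sandwich},
\begin{equation}\label{eq:unfold}
  \int_\Omega u(a_{\log R}\,h\,x)\,dm(h)\le 2\sum_{v\in x}p(v).
\end{equation}
We bound first the number of terms at each scale, and then their size.

\begin{lem}[Counting Lemma]\label{lem:count}
For every $x\in X$,
\begin{align}
  N_x(r)-1&\le 4r\,u(x) &&\text{if }0<r\le1,\label{eq:small}\\
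  N_x(r)&\ll r^{n-1}u(x)+r^n &&\text{if }r\ge1.\label{eq:large}
\end{align}
\end{lem}

\begin{proof}
Let $S=\{v\in x\mid\norm v\le r\}$, and recall that $N_x(1)\le u(x)$.

Inequality~\eqref{eq:small} is trivial if $S=\{0\}$ or $r\ge1/4$. Otherwise
a non-zero vector of $S$ has an integer multiple $z$ with
$2r<\norm z\le3r$. The sets $S+kz$, for integers $0\le k\le1/(4r)$, are
disjoint subsets of $x$ and lie in the unit ball. There are at least
$1/(4r)$ of them, so $\#S\le4rN_x(1)$.

For~\eqref{eq:large}, suppose first that $S$ lies in a hyperplane. Then $S$
is covered by $O(r^{n-1})$ sets of diameter at most $1$. Each of these
contains at most $N_x(1)$ points of $x$, as one sees by translating one
such point to the origin. Thus $\#S\ll r^{n-1}N_x(1)$.

Suppose instead that $S$ contains a basis of $\R^n$. Rounding coordinates
in this basis shows that every point of $\R^n$ is within distance $nr$ of
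$x$. So the Voronoi cells of $x$ centered at the points of $S$ lie in the
ball of radius $(n+1)r$. They have volume one and disjoint interiors, whence
$\#S\ll r^n$.
\end{proof}

\begin{lem}\label{lem:vector}
There is a constant $C_0\geq 1$ such that $p(v)=0$ whenever
$\norm v>C_0R^{-w_n}$. Moreover, for every $v\ne0$,
\begin{equation}\label{eq:vector}
  p(v)\ll\frac{R^{-w_1}}{\norm v}
  \qquad\text{and}\qquad
  p(v)\ll\frac{R^{w_n}}{\norm v^{n-1}}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $v\ne0$ and $p(v)>0$. Choose $h_0\in\Omega$ such that
$y=h_0v$ satisfies $\norm{a_{\log R}\,y}\le2$, and let $y_j$ be a coordinate
of $y$ of largest absolute value. Since $\Omega^{-1}$ is bounded,
\begin{equation}\label{eq:yj}
  \norm v\ll|y_j|\le2R^{-w_j}\le 2R^{-w_n}.
\end{equation}
This proves the first assertion.

Substituting $g=hh_0^{-1}$, we see that $p(v)$ is at most the measure of
the set of $g$ in the fixed compact set $\overline{\Omega\Omega^{-1}}$ for
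which
\[
  \Bigl|\,g_{ij}y_j+\sum_{l\ne j}g_{il}y_l\Bigr|\le2R^{-w_i}
  \qquad(1\le i\le n).
\]
Once the entries outside the $j$-th column are fixed, the $i$-th condition
confines $g_{ij}$ to an interval of length $\ell_i=4R^{-w_i}/|y_j|$. If
$w_i>w_j$, then $g_{ij}$ is one of the free entries. If $w_i\le w_j$, then
$\ell_i\ge\ell_j\ge2$ by~\eqref{eq:yj}. All entries of $g$ are bounded, so
for $1\le k\le n$ Fubini's theorem gives
\[
  p(v)\ll\prod_{\substack{i\le k\\ w_i>w_j}}\ell_i
  \le\prod_{i\le k}\ell_i
  \ll\frac{R^{-(w_1+\dots+w_k)}}{\norm v^{k}}.
\]
The cases $k=1$ and $k=n-1$ are~\eqref{eq:vector}, because $\sum_iw_i=0$.
\end{proof}

The factors $r$ and $r^{n-1}$ in Lemma~\ref{lem:count} cancel against the
denominators in~\eqref{eq:vector}, and it remains to add up.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We estimate the sum in~\eqref{eq:unfold}. By~\eqref{eq:small} and the bound
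$p\le m(\Omega)$, the vectors with $\norm v\le R^{-w_1}$ contribute
\[
  \ll1+R^{-w_1}u(x).
\]
Every other vector with $p(v)>0$ lies in a shell $r/2<\norm v\le r$, where
\[
  r=2^sR^{-w_1}\le2C_0R^{-w_n},\qquad s\in\{1,2,\dots\}.
\]
There are $O(1+\log R)$ such shells. By~\eqref{eq:small}
and~\eqref{eq:vector}, a shell with $r\le1$ contributes
\[
  \ll\frac{R^{-w_1}}{r}\cdot r\,u(x)=R^{-w_1}u(x).
\]
By~\eqref{eq:large} and~\eqref{eq:vector}, a shell with $r>1$ contributes
\[
  \ll\frac{R^{w_n}}{r^{n-1}}\bigl(r^{n-1}u(x)+r^n\bigr)
  =R^{w_n}u(x)+R^{w_n}r.
\]
The terms $R^{w_n}r$ form a geometric progression with sum at most $4C_0$.
Since $R^{-w_1}$ and $R^{w_n}$ are both at most $R^{-\kappa}$, the lemma
follows.
\end{proof}

\section{Derivation of the Margulis inequality}

\subsection{Large translates}
Part~(1) of Theorem~\ref{thm:main} is Lemma~\ref{lem:main} with
$\Omega=B_1^H$ and $f=u$. \qed

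\subsection{Arbitrary translates}
Part~(2) follows by two standard devices. We compare an iterate of $A_R$
with a single long translate, as in~\cite[\S6]{KM} and~\cite[\S5.1]{Katz}.
We then pass from the iterate to $A_R$ by a weighted sum, as is usual for
Markov chains~\cite{MT}.

Fix $R>1$ and write $b=a_{\log R}$. For $h_1,\dots,h_k\in B_1^H$ we have
\[
  bh_k\cdots bh_2\,bh_1=b^kgh_1,\qquad
  g=(b^{-(k-1)}h_kb^{k-1})\cdots(b^{-1}h_2b)\in H.
\]
The map $h\mapsto b^{-1}hb$ multiplies each free entry $h_{ij}$ by
$R^{w_j-w_i}<1$. Hence there are $c>0$ and $0<\theta<1$ such that
$\norm{b^{-s}hb^s}\le1+c\theta^s$ for all $h\in B_1^H$ and $s\ge0$. The
product $\prod_{s\ge0}(1+c\theta^s)$ converges, so all the sets $gB_1^H$
lie in one compact set $\Omega\subset H$, independent of $k$. Integrating
first over $h_1$, using the left invariance of $m$, and then applying
Lemma~\ref{lem:main} with $R^k$ in place of $R$, we obtain
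\begin{equation}\label{eq:iterate}
\begin{split}
  A_R^ku(x)&\le\int_\Omega u(b^khx)\,dm(h)\\
  &\le C'(1+k\log R)R^{-k\kappa}u(x)+C',
\end{split}
\end{equation}
where $C'$ does not depend on $k$ or $x$.

Choose $k$ so large that $A_R^ku\le\frac12u+C'$, and set
\[
  \alpha=2^{-1/k},\qquad f=\sum_{s=0}^{k-1}\alpha^{-s}A_R^su.
\]
The function $f$ is continuous because $B_1^H$ is bounded, and proper
because $f\ge u$. Finally,
\[
  A_Rf=\alpha\bigl(f-u+2A_R^ku\bigr)\le\alpha f+2C'.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{ex}
The exponent $\kappa$ is optimal for $u$. Fix $R$ and $1\le k\le n-1$, and
let
\[
  x_\varepsilon=\varepsilon\Z^k\oplus\varepsilon^{-k/(n-k)}\Z^{n-k}.
\]
For small $\varepsilon$, only the vectors in $\R^k\oplus0$ contribute to
$u(x_\varepsilon)$ and to $A_Ru(x_\varepsilon)$. Each $a_{\log R}h$
preserves this subspace and has determinant $R^{w_1+\dots+w_k}$ on it.
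Passing to the limit in the Riemann sums, we find that
$u(x_\varepsilon)\to\infty$ and
\[
  A_Ru(x_\varepsilon)/u(x_\varepsilon)\to R^{-(w_1+\dots+w_k)}
  \qquad\text{as }\varepsilon\to0.
\]
Taking $k=1$ and $k=n-1$ shows that any inequality $A_Ru\le\alpha u+\beta$
has $\alpha\ge R^{-\kappa}$.
\end{ex}

\begin{rem}
The proof also covers a flow that is diagonalizable only over $\mathbb C$,
provided $H\ne\{e\}$. After conjugation, such a flow is the product of a
real diagonal flow with the same $H$ and a commuting flow in $SO(n)$. The
second factor changes neither $u$ nor any of the norms above.
\end{rem}

\section{An application}

We record the non-divergence statement that the inequality is designed to
give.

\begin{cor}
There is $C>0$ such that for all $x\in X$, $R\ge1$ and $\varepsilon>0$,
\[
  m\{h\in B_1^H\mid a_{\log R}\,h\,x\notin K_\varepsilon\}
  \le C\varepsilon\bigl(1+(1+\log R)R^{-\kappa}u(x)\bigr).
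\]
For each $R>1$ there is $C'>0$ such that for all $x\in X$ and
$\varepsilon>0$,
\[
  \limsup_{k\to\infty}A_R^k\mathbf 1_{X\setminus K_\varepsilon}(x)
  \le C'\varepsilon.
\]
\end{cor}

\begin{proof}
By~\eqref{eq:proper} we have
$\mathbf 1_{X\setminus K_\varepsilon}\le\varepsilon u$. Apply
Lemma~\ref{lem:main} for the first bound and~\eqref{eq:iterate} for the
second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ}
Y.~Benoist and J.-F.~Quint,
\emph{Random walks on finite volume homogeneous spaces},
Invent. Math. \textbf{187} (2012), 37--59.

\bibitem{BG}
M.~Bj\"orklund and A.~Gorodnik,
\emph{Central limit theorems for Diophantine approximants},
Math. Ann. \textbf{374} (2019), 1371--1437.

\bibitem{EM}
A.~Eskin and G.~Margulis,
\emph{Recurrence properties of random walks on finite volume homogeneous
manifolds}, in Random Walks and Geometry, de Gruyter, 2004, 431--444.

\bibitem{EMM}
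A.~Eskin, G.~Margulis and S.~Mozes,
\emph{Upper bounds and asymptotics in a quantitative version of the
Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

\bibitem{GS}
L.~Guan and R.~Shi,
\emph{Hausdorff dimension of divergent trajectories on homogeneous space},
arXiv:1805.07444.

\bibitem{KKLM}
S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~A.~Margulis,
\emph{Singular systems of linear forms and non-escape of mass in the space
of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem{Katz}
A.~Katz,
\emph{Margulis' inequality for translates of horospherical orbits and
applications to equidistribution}, arXiv:2310.00169.

\bibitem{KM}
D.~Kleinbock and S.~Mirzadeh,
\emph{Dimension drop for diagonalizable flows on homogeneous spaces},
arXiv:2207.13155.

\bibitem{Mahler}
K.~Mahler,
\emph{On lattice points in $n$-dimensional star bodies. I. Existence
theorems}, Proc. Roy. Soc. London Ser. A \textbf{187} (1946), 151--187.

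\bibitem{MT}
S.~P.~Meyn and R.~L.~Tweedie,
\emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem{Schmidt}
W.~M.~Schmidt,
\emph{Asymptotic formulae for point lattices of bounded determinant and
subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

\bibitem{Shi}
R.~Shi,
\emph{Pointwise equidistribution for one parameter diagonalizable group
action on homogeneous space}, arXiv:1405.2067.

\end{thebibliography}

\end{document}
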